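\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{nonum-theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bF}{\mathscr{F}}
\newcommand{\bC}{\mathcal{C}}
\newcommand{\ovbC}{\overline{\mathcal{C}}}

\begin{document}

\title{Rigidity for presheaves with Witt-transfers\\ by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Druzhinin's rigidity theorem: in characteristic different from $2$, a homotopy invariant presheaf with Witt-transfers has the same value on a smooth closed point with separable residue field as on the henselization at that point. The required homotopy is found on the closed fibre by completing the square, and is then lifted by Hensel's lemma. No Picard group or \'etale cohomology is used.
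\end{abstract}

\section{Introduction}

Rigidity begins with Suslin's theorem \cite{Su} that $K$-theory with finite coefficients is invariant under extensions of algebraically closed fields. The version for henselian rings is due to Gabber \cite{Ga} and to Gillet and Thomason \cite{GT}. Suslin and Voevodsky \cite{SV} extended it to homotopy invariant presheaves with transfers that are killed by an integer invertible in the base field. Further classes of theories were treated by Panin and Yagunov \cite{PY}, Hornbostel and Yagunov \cite{HY}, and Bachmann \cite{Ba}. For Witt-transfers no torsion hypothesis is needed, as Druzhinin showed in \cite{D1}.

\begin{nonum-theorem}
Let $k$ be a field of characteristic different from $2$, and let $\bF$ be a homotopy invariant presheaf with Witt-transfers over $k$. If $x$ is a smooth closed point of a $k$-variety $X$ and $k(x)/k$ is separable, then the restriction $\bF(\Spec\mathcal O^h_{X,x})\to\bF(x)$ is an isomorphism.
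\end{nonum-theorem}

In \cite{D1} this is applied to the derived Witt groups $W^i(Y\times-)$. It is deduced there from a theorem on two sections of a compactified relative curve, by Quillen's trick, induction on the dimension, and a separate argument for finite fields. The theorem on curves needs a square root of a line bundle, which comes from proper base change in \'etale cohomology, and a series of auxiliary sections, which come from Serre vanishing. Ananyevskiy and Druzhinin \cite{AD} carry out a similar plan for framed transfers. In \cite{D2} Quillen's trick is replaced by a direct construction of a compactified curve. All proofs of the theorem known to us go through a compactification and its Picard group.

We deduce it from the following affine statement, which holds in every relative dimension.

\begin{nonum-theorem}
Let $R$ be a noetherian henselian local ring with $2\in R^*$. Let $Y$ be a smooth $R$-scheme of pure relative dimension $d$ that has trivial relative canonical bundle and is finite over $\aff^d_R$. Then two sections of $Y$ that agree at the closed point are homotopic as Witt-correspondences.
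\end{nonum-theorem}

Rigidity follows by ordinary Noether normalization, over finite and infinite fields alike (Corollary~\ref{cor:rigid}). The theorem of \cite{D1} on curves follows as well (Corollary~\ref{cor:curve}), although we have no further use for it. Beyond basic commutative algebra, the proof uses only Hensel's lemma and the formula for the dual of a finite extension of smooth algebras. Both are also used in \cite{D1}.

Several ingredients are borrowed. From \cite{D1}, which builds on Ojanguren and Panin \cite{OP}, we take the principle that a function on a curve defines a quadratic space, that a square defines a metabolic one, and that linear interpolation defines a homotopy. We reprove this using the classical residue pairing. Pulling back straight lines along a chart is familiar from the gluing theorem of Morel and Voevodsky \cite{MV}. What appears to be new is the use of a curve whose closed fibre has an affine line as a component, together with the explicit equation of Lemma~\ref{lm:square}. That lemma takes the place of the classical fact that multiplication by $2$ is \'etale on a generalized Jacobian.

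Section~2 recalls Witt-correspondences and constructs the ones we need. Section~3 proves the theorems. The Appendix states the two standard facts just mentioned and proves a lemma on coordinates.

\section{Witt-correspondences}

All rings are commutative, and $k$ is a field with $\operatorname{char}k\ne2$. When $R$ is local, $\mm$ is its maximal ideal and $\kappa=R/\mm$. A bar over an $R$-module or an element denotes reduction modulo $\mm$.

\begin{definition}
Let $B$ be an $R$-algebra. A \emph{$B$-space over $R$} is a $B$-module $P$, finitely generated and projective over $R$, with a perfect symmetric $R$-bilinear form for which all elements of $B$ are self-adjoint. It is \emph{metabolic} if it has a $B$-submodule $L=L^\perp$ that is a direct summand over $R$. The spaces modulo the metabolic ones form a group $W(B/R)$ under orthogonal sum; the inverse is given by changing the sign of the form. Put
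\[
\overline W(B/R)=\operatorname{coker}\bigl(W(B[\lambda]/R[\lambda])\to W(B/R)\bigr),\qquad H\mapsto H|_{\lambda=1}-H|_{\lambda=0}.
\]
A \emph{section} is an $R$-algebra homomorphism $s\colon B\to R$. Its class $[s]$ is that of the module $R$, with $B$ acting through $s$ and with the form $(a,b)\mapsto ab$.
\end{definition}

These groups are compatible with base change in $R$ and with restriction of scalars in $B$.

\begin{definition}[see \cite{D1}]
For affine $k$-schemes $S$ and $V$ put
\[
WCor(S,V)=W(k[S\times V]/k[S]),\qquad \overline{WCor}(S,V)=\overline W(k[S\times V]/k[S]).
\]
Smooth affine varieties with the groups $WCor$ form an additive category. Composition is the tensor product, and a regular map is represented by the class of its graph. A \emph{presheaf with Witt-transfers} is an additive presheaf $\bF$ of abelian groups on this category. It is \emph{homotopy invariant} if $\bF(V)\to\bF(V\times\aff^1)$ is bijective for all $V$. In that case the action of a correspondence depends only on its class in $\overline{WCor}$.
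\end{definition}

\begin{construction}
A \emph{Frobenius $R[t]$-algebra} is an $R[t]$-algebra $A$, finitely generated and projective as a module, with an $R[t]$-linear map $\tau\colon A\to R[t]$ such that the pairing $\tau(ab)$ is perfect. Call $h\in A$ \emph{admissible} if $hA$ contains a monic polynomial $\mu\in R[t]$. Such an $h$ is invertible in $A\otimes_{R[t]}R((t^{-1}))$. Extend $\tau$ linearly to this ring and put
\[
E(h)=A/hA,\qquad \langle a,b\rangle=\res\tau(ab/h),
\]
where $\res$ is the coefficient of $t^{-1}$. The form is well defined because $\res$ vanishes on $R[t]$. If $\mu=hh'$, then $\langle a,b\rangle=\res(\tau(abh')/\mu)$, so the construction commutes with every base change $R\to R'$.
\end{construction}

\begin{lemma}\label{lm:space}
If $h$ is admissible, then $E(h)$ is an $A$-space over $R$.
\end{lemma}

\begin{proof}
The $R$-module $E(h)$ is the cokernel of $h$ on the finitely generated projective $R$-module $A/\mu A$, so it is finitely presented. The element $\mu$, and hence $h$, is a non-zero-divisor in $A/IA$ for every ideal $I\subset R$. As $A$ is $R$-flat, this gives $\operatorname{Tor}_1^R(E(h),R/I)=0$. So $E(h)$ is flat, and therefore projective.

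Symmetry and self-adjointness are clear. To check perfectness we may assume that $R$ is a field. Let $a$ be orthogonal to everything. Then $\res t^j\tau(ab/h)=0$ for all $j\ge0$ and $b\in A$, that is, $\tau(ab/h)\in R[t]$ for all $b$. Hence there is $c\in A$ with $\tau(ab/h)=\tau(cb)$ for all $b$. Replacing $b$ by $hb$ gives $a=ch$.
\end{proof}

\begin{lemma}\label{lm:met}
Let $R$ be local, let $P$ be an $A$-space over $R$, and let $\delta\in A$ satisfy $\delta^2P=0$. If $\bar\delta$ is a non-zero-divisor in $\bar A$ and $\bar P\simeq\bar A/(\bar\delta^2)$ as an $\bar A$-module, then $P$ is metabolic.
\end{lemma}

\begin{proof}
Lift a basis of $\bar P/\delta\bar P$ to elements $c_i\in P$. The $c_i$ and $\delta c_i$ together give a basis of $\bar P$, hence of $P$. So $\delta P$ and $\ker\delta$ both equal the direct summand spanned by the $\delta c_i$. Finally, $(\delta P)^\perp=\ker\delta$ because $\delta$ is self-adjoint.
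\end{proof}

\section{Rigidity theorem}

\begin{theorem}\label{th:sections}
Let $R$ be a noetherian henselian local ring with $2\in R^*$. Let $B$ be a smooth $R$-algebra of pure relative dimension $d$, such that $\Omega^d_{B/R}\simeq B$ and $\Spec B$ admits a finite $R$-morphism to $\aff^d_R$. If two sections $s_+,s_-\colon B\to R$ are congruent modulo $\mm$, then $[s_+]=[s_-]$ in $\overline W(B/R)$.
\end{theorem}

\begin{corollary}\label{cor:rigid}
Let $x$ be a smooth closed point of a $k$-variety $X$, with $k(x)/k$ separable, and let $U=\Spec\mathcal O^h_{X,x}$. For every homotopy invariant presheaf $\bF$ with Witt-transfers, the inclusion $i\colon x\to U$ induces an isomorphism $\bF(U)\simeq\bF(x)$.
\end{corollary}

Here, as usual, $\bF(U)=\varinjlim\bF(V)$, over the smooth affine \'etale neighbourhoods $V$ of $x$ with trivial residue extension.

\begin{proof}
Since $k(x)/k$ is separable, Hensel's lemma gives a $k$-morphism $r\colon U\to x$ with $ri=\mathrm{id}$. It remains to show that $r^*i^*$ is the identity of $\bF(U)$.

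Every element of $\bF(U)$ has the form $j^*\alpha$, where $j\colon U\to V$ is the canonical map to a neighbourhood and $\alpha\in\bF(V)$. After shrinking, $V$ is connected and has trivial canonical bundle. By Noether normalization it is finite over $\aff^{\dim V}_k$. So Theorem~\ref{th:sections} applies to $U\times V\to U$ and gives $[j]=[jir]$ in $\overline{WCor}(U,V)$. This equality is witnessed by finitely many matrices satisfying finitely many equations, so it already holds over some neighbourhood $V'$ in place of $U$. Hence $j^*\alpha=r^*i^*j^*\alpha$.
\end{proof}

\begin{corollary}\label{cor:curve}
Let $U$ be the spectrum of a noetherian henselian local $k$-algebra $R$. Let $\ovbC\to U$ be projective with one-dimensional fibres, and let $\bC\subset\ovbC$ be an open subscheme, smooth of relative dimension one, whose complement is finite over $U$. If two sections $S_0,S_1\colon U\to\bC$ agree at the closed point, then $[S_0]=[S_1]$ in $\overline{WCor}(U,\bC)$. More precisely, this holds in $\overline{WCor}(U,Y)$ for an affine open $Y\subset\bC$ containing both sections.
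\end{corollary}

\begin{proof}
Let $T\subset\bC$ consist of the common closed point of the sections and the generic points of the one-dimensional components of the closed fibre. This finite set lies in an affine open, so it has an open neighbourhood $Y_0\subset\bC$ on which $\Omega^1_{\bC/U}$ is trivial. Fix a projective embedding of $\ovbC$. By graded prime avoidance, some form $\sigma_0$ of positive degree vanishes on $\ovbC\setminus Y_0$ and at no point of $T$. It has finitely many zeros on the closed fibre, and some form $\sigma_1$ of positive degree vanishes at none of them. Taking powers, we make the degrees equal.

By properness the two forms have no common zero on $\ovbC$, so they define a proper morphism $\ovbC\to\mathbb P^1_U$. The preimage of $\aff^1_U$ is $Y=\{\sigma_0\ne0\}\subset Y_0$. It is affine, hence finite over $\aff^1_U$, and it contains both sections. Apply Theorem~\ref{th:sections} to $B=k[Y]$ and restrict scalars along $R\otimes_kB\to B$.
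\end{proof}

\noindent\emph{Idea of the proof of Theorem~\ref{th:sections}.}
Join the images of $s_-$ and $s_+$ in $\aff^d_R$ by a parametrized line and pull it back to $\Spec B$. Modulo $\mm$ the line is constant. So the closed fibre of the resulting curve has a component $\aff^1_\kappa$, which the sections meet at $t=-1$ and $t=1$. On this component the polynomial $(t^2-1)t^{2n-2}$ cuts out the two points and a double divisor, and it is a square up to terms of low degree. We lift this description to $R$. Letting the terms of low degree tend to zero is then a homotopy from $[s_+]-[s_-]$ to a metabolic space.

\begin{proof}[Proof of Theorem~\ref{th:sections}]
We use two lemmas. The first provides the curve, and the second a function on it.

\begin{lemma}\label{lm:line}
There are a Frobenius $R[t]$-algebra $A$, a decomposition of $\kappa[t]$-algebras $\bar A=\kappa[t]\times A'$, and an $R$-algebra homomorphism $B\to A$ with the following property. The sections $s_\pm$ extend to sections $s_\pm\colon A\to R$ such that $s_\pm(t)=\pm1$ and $\bar s_\pm(g,a')=g(\pm1)$.
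\end{lemma}

\begin{lemma}\label{lm:square}
Let $f\in A$ be a lift of $(t^2-1,1)\in\bar A$. There are a monic polynomial $p\in R[t]$ of some degree $n\ge1$ and elements $w,\delta\in A$ such that
\begin{itemize}
\item[\rm(a)] $p^2+\lambda w\in A[\lambda]$ is admissible over $R[\lambda]$;
\item[\rm(b)] $\bar\delta=(t^{n-1},\bar p)$;
\item[\rm(c)] $f\delta^2=(p^2+w)\,v$ for some $v\in1+\mm A$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:line}]
Let $y\in\Spec\bar B$ be the common closed point of the sections. By Lemma~\ref{lm:coord} of the Appendix, there is a finite morphism $\pi=(\pi_1,\dots,\pi_d)\colon\Spec B\to\aff^d_R$ whose components generate the maximal ideal of the local ring of $\bar B$ at $y$. Thus the local factor at $y$ of the finite $\kappa$-algebra $B_0=\bar B/(\pi_1,\dots,\pi_d)$ is $\kappa$, and $B_0=\kappa\times B_0'$.

By fact (D) of the Appendix, $B$ is projective over $R[\pi]=R[\pi_1,\dots,\pi_d]$, and $\Hom_{R[\pi]}(B,R[\pi])$ is a free $B$-module of rank one. A generator $\tau$ gives a perfect pairing $\tau(ab)$. Put
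\[
A=B\otimes_{R[\pi]}R[t],\qquad \pi_i\mapsto\frac{1+t}{2}\,s_+(\pi_i)+\frac{1-t}{2}\,s_-(\pi_i).
\]
This is a Frobenius $R[t]$-algebra by base change, and $s_\pm$ extends to it by $t\mapsto\pm1$. Since $s_\pm(\pi_i)\in\mm$, we have $\bar A=B_0[t]=\kappa[t]\times B_0'[t]$, and $\bar s_\pm$ is as stated.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:square}]
Let $e\in A$ lift $(1,0)$. Take a finite generating set of the $R[t]$-module $A$ that contains $1$, and multiply it by $e$ and by $1-e$. This gives generators $a_1,\dots,a_m$ such that $\bar a_1=(1,0)$, $\bar a_2=(0,1)$, and each $\bar a_i$ lies in one of the two factors. Write $a_ia_j=\sum_lc_{ijl}a_l$ with $c_{ijl}\in R[t]$, and choose $n\ge1$ greater than all $\deg c_{ijl}$. For an $R$-algebra $R'$, call an element of $A\otimes_RR'$ \emph{small} if it can be written as $\sum g_ia_i$ with $g_i\in R'[t]$ of degree at most $n$.

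\smallskip
\emph{Completing the square.} Let $p$ be the polynomial part of the Laurent series $t^n\sqrt{1-t^{-2}}$, whose coefficients lie in $\mathbb Z[1/2]$. It is monic of degree $n$, and $(t^2-1)t^{2n-2}-p^2$ has degree less than $n$. So the elements
\[
w_0=\bigl((t^2-1)t^{2n-2}-\bar p^2,\ 0\bigr),\qquad \delta_0=(t^{n-1},\ \bar p)
\]
of $\bar A$ are small, and
\begin{equation}\label{eq:closed}
\bar f\delta_0^2=\bar p^2+w_0 .
\end{equation}

\emph{Admissibility.} Let $w\in A\otimes_RR'$ be small. Then $p^2+w$ acts on the generators $a_i$ by a matrix $p^2I+M$, where the entries of $M$ have degree less than $2n$. The determinant of this matrix is monic, and by Cramer's rule it annihilates the quotient by $p^2+w$. Hence $p^2+w$ is admissible. In particular, (a) holds for every small $w\in A$.

\smallskip
\emph{Lifting.} Let $\mathbb V$ be the affine space over $R$ whose coordinates are the $2m(n+1)$ coefficients of a pair of small elements $(w,\delta)$. By Lemma~\ref{lm:space}, applied over the coordinate ring of $\mathbb V$, the module $E(p^2+w)$ is a vector bundle on $\mathbb V$. Let $\sigma$ be its section given by the class of
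\begin{equation}\label{eq:section}
f\delta^2-p^2-w .
\end{equation}
Let $\xi\in\mathbb V(\kappa)$ represent $(w_0,\delta_0)$. By \eqref{eq:closed}, the expression \eqref{eq:section} vanishes at $\xi$ already in $\bar A$. So $\sigma(\xi)=0$, and the derivative of $\sigma$ at $\xi$ along the closed fibre is
\[
(\dot w,\dot\delta)\longmapsto 2\bar f\delta_0\dot\delta-\dot w\ \in\ \bar A/(\bar f\delta_0^2),
\]
where $\dot w$ and $\dot\delta$ run over the small elements of $\bar A$.

This map is onto. Indeed, the components of $\bar f\delta_0$ and of $\delta_0$ are monic polynomials of degree at most $n+1$, and each $\bar a_i$ lies in a single factor. So any element $\sum g_i\bar a_i$ can be divided by $\bar f\delta_0$, or by $\delta_0$, with small remainder: divide each $g_i$ by the relevant component. Given $a\in\bar A$, we can therefore write $a=\bar f\delta_0b-\dot w$ and then $b=\delta_0c+2\dot\delta$, with $\dot w$ and $\dot\delta$ small.

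By the Jacobian criterion, the zero scheme of $\sigma$ is smooth over $R$ at $\xi$. By Hensel's lemma (H), $\xi$ lifts to an $R$-point of it. We obtain small lifts $w,\delta\in A$ of $w_0,\delta_0$ with $f\delta^2=(p^2+w)v$ for some $v\in A$. Since $\bar f\delta_0^2$ is a non-zero-divisor, \eqref{eq:closed} gives $\bar v=1$.
\end{proof}

\emph{End of the proof of the theorem.}
Choose a lift $f$ of $(t^2-1,1)$ with $s_+(f)=s_-(f)=0$. To find one, take any lift and subtract the polynomial in $\mm+\mm t$ that has the same values under $s_+$ and $s_-$. Apply Lemma~\ref{lm:square}. By (a) and Lemma~\ref{lm:space},
\[
H=E(p^2+\lambda w)
\]
is an $A[\lambda]$-space over $R[\lambda]$. At $\lambda=0$ it is $E(p^2)$, which is metabolic by Lemma~\ref{lm:met}. At $\lambda=1$ it is $E(h)$ with $h=p^2+w$, and we now compute this space.

By (b) and (c), $\bar h=\bar f\bar\delta^2=\bigl((t^2-1)t^{2n-2},\bar p^2\bigr)$. Hence
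\[
\bar A/(\bar h)=\kappa\times\kappa\times\bar A/(\bar\delta^2),
\]
where the first two factors have the idempotents $\bar e_\pm=\bigl(\tfrac{1\pm t}{2}\,t^{2n-2},0\bigr)$. By (H) this lifts to a decomposition of algebras
\[
E(h)=Re_+\times Re_-\times E',
\]
with $Re_\pm$ free of rank one. It is orthogonal because idempotents are self-adjoint.

The element $f$ is invertible in $E'$, since it is so modulo $\mm$. Thus (c) gives $\delta^2E'=0$, and $E'$ is metabolic by Lemma~\ref{lm:met}.

Applying $s_\pm$ to (c) gives $s_\pm(h)=0$, so $s_\pm$ factors through $E(h)$. It sends $e_\pm$ to $1$, since it does so modulo $\mm$. Hence $A$ acts on $Re_\pm$ through $s_\pm$. The form on this summand is given by $u_\pm=\langle e_\pm,e_\pm\rangle=\langle e_\pm,1\rangle$. Perfectness of the pairing $\bar\tau(ab)$ shows that $\gamma=\bar\tau(1,0)$ is a unit of $\kappa[t]$, that is, a nonzero constant. Therefore
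\[
\bar u_\pm=\gamma\,\res\frac{1\pm t}{2(t^2-1)}=\pm\frac\gamma2 .
\]
So $-u_-/u_+$ lies in $1+\mm$ and is a square.

Multiply the form of $H$ by $u_+^{-1}$ and restrict scalars to $B[\lambda]$. The resulting space has class $0$ at $\lambda=0$ and class $[s_+]-[s_-]$ at $\lambda=1$.
\end{proof}

\section{Appendix}

The two standard facts used above are the following.

\medskip\noindent
\textbf{(H) Hensel's lemma} \cite[18.5.11, 18.5.17]{EGA}. \emph{Let $R$ be a noetherian henselian local ring. For a finite $R$-algebra $E$, every decomposition of $\bar E$ as a product of algebras lifts to $E$. If an $R$-scheme of finite type is smooth over $R$ at a $\kappa$-point, then this point lifts to an $R$-point. In particular, if $2\in R^*$, every element of $1+\mm$ is a square.}

\medskip\noindent
\textbf{(D) The dual of a finite extension} \cite[Ch.~III, \S8]{Ha}; compare \cite[Proposition~2.1]{OP}. \emph{Let $R$ be noetherian, let $B$ be a smooth $R$-algebra of pure relative dimension $d$, and let $Q$ be a polynomial ring in $d$ variables over $R$. If $Q\to B$ is a finite homomorphism of $R$-algebras, then $B$ is projective over $Q$, and $\Hom_Q(B,Q)\simeq\Omega^d_{B/R}$ as $B$-modules.}

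\medskip
The remaining lemma is a variant of the usual change of variables in Noether normalization.

\begin{lemma}\label{lm:coord}
Let $R$ be local, and let $B$ be a smooth $R$-algebra of pure relative dimension $d$ that is finite over $R[z_1,\dots,z_d]$. Let $y$ be a $\kappa$-point of $\Spec\bar B$. Then there are $\pi_1,\dots,\pi_d\in B$ that are local parameters of $\bar B$ at $y$ and such that $B$ is finite over $R[\pi_1,\dots,\pi_d]$.
\end{lemma}

\begin{proof}
Subtracting constants, we may assume that the $z_i$ vanish at $y$. Choose $y_1,\dots,y_d\in B$ that are local parameters of $\bar B$ at $y$, and finitely many generators $b_j$ of the $R[z]$-module $B$. Write $y_ib_j=\sum_lq_{ijl}(z)b_l$. Take $N\ge2$ greater than the total degrees of all $q_{ijl}$, and put $\pi_i=y_i+z_i^N$. These are again local parameters at $y$. The relations
\[
z_i^Nb_j=\pi_ib_j-\sum_lq_{ijl}(z)b_l
\]
show, by induction on the total degree in $z$, that the elements $z_1^{\alpha_1}\cdots z_d^{\alpha_d}b_j$ with all $\alpha_i<N$ generate $B$ over $R[\pi_1,\dots,\pi_d]$.
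\end{proof}

\end{document}
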